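# Argyres-Douglas Loci and Catalan Numbers in Pure ${\cal N}=2$ Gauge Theories with Arbitrary Simple Gauge Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the singular loci on the Coulomb branch of pure ${\cal N}=2$ gauge theory for every simple gauge group. For a group of rank $r$ we construct an $r\times r$ polynomial matrix whose corank is the number of massless dyons, mutually local or not. We show that exactly $\prod_i (h+d_i)/d_i$ vacua have $r$ massless dyons, where $h$ is the Coxeter number and $d_i$ are the degrees of the Casimirs. Every singular locus ends on one of these vacua. For $SO(2r+1)$ and $Sp(2r)$ there are $\binom{2r}{r}$ of them, and we count those of each singularity type in closed form. For $F_4$ there are 105, three of which carry the $(A_1,D_4)$ theory.

## 1 Introduction

The Seiberg-Witten (SW) solution [1] turns the search for massless particles into the study of degenerations of a family of complex varieties. Among these degenerations are the Argyres-Douglas (AD) loci [2], where mutually non-local dyons become massless together. For pure gauge theories, the most singular points were found early on for simply-laced groups [3, 4], and the $G_2$ theory was worked out in [5].

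Seo and Dasgupta [6] proposed a systematic search for classical groups. They locate two massless dyons by requiring the discriminant and its exterior derivative to vanish. They then separate local from non-local pairs by the order of vanishing of the double discriminant, a rule which they checked up to rank 5. As they point out, the method does not single out three or more massless dyons. With a separate ansatz they found $2r-1$ candidates for maximal AD points of $SO(2r+1)$. The $r+1$ analogous points of $Sp(2r)$ were found in [7], and both families had been anticipated by parameter counting in [3].

In this paper we treat any number of massless dyons and any simple group $G$ of rank $r$. The singularities of the SW geometry at a vacuum $u$ turn out to be of ADE type. Let $\Gamma(u)$ be the sum of their Dynkin diagrams, and let $n(u)$ be its rank. We call $n(u)$ the number of massless dyons. At an AD point it counts a basis of vanishing cycles, not their bound states. Our results are the following.

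> **Result 1.** There is an explicit $r\times r$ polynomial matrix $M(u)$ with $n(u)=\operatorname{corank}M(u)$. Near any vacuum, the Coulomb branch realizes all deformations of all the singularities independently.

In particular $n(u)\le r$. We call $u$ a *maximal vacuum* if $n(u)=r$. The maximal AD points of [6, 7] are examples, and so are the vacua with $r$ mutually local dyons that survive the breaking to ${\cal N}=1$.

> **Result 2.** The number of maximal vacua is the Coxeter-Catalan number
> $$\mathrm{Cat}(G)=\prod_{i=1}^r\frac{h+d_i}{d_i}.\tag{1.1}$$

> **Result 3.** A type $\Gamma$ occurs on the Coulomb branch if and only if it is obtained by deleting nodes from the type of a maximal vacuum.

We also find the types of all maximal vacua, with their numbers, for the non-simply-laced groups. The values of (1.1) are:

| $SU(r+1)$ | $SO(2r+1)$, $Sp(2r)$ | $SO(2r)$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
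|---|---|---|---|---|---|---|---|
| $\frac1{r+2}\binom{2r+2}{r+1}$ | $\binom{2r}{r}$ | $\frac{3r-2}{r}\binom{2r-2}{r-1}$ | 8 | 105 | 833 | 4160 | 25080 |

The simply-laced case is close to earlier work. Ashok, Cachazo and Dell'Aquila [8] identified the isolated singular points of $U(N)$ with plane trees. For all ADE groups, (1.1) can also be deduced from known results on the Lyashko-Looijenga map [9, 10], as we explain in subsection 5.2. Those results do not apply directly to the twisted geometries of the non-simply-laced groups, where the instanton factor has weight $2h^\vee$ rather than $2h$. To our knowledge, the formula (1.1) for all groups and the classifications for $SO(2r+1)$, $Sp(2r)$ and $F_4$ are new.

### 1.1 Review of the SW geometries

Let $u_1,\dots,u_r$ be the Casimirs and $h^\vee$ the dual Coxeter number. We write $\mu\propto\Lambda^{2h^\vee}$ for the instanton factor, assume $\mu\neq0$, and fix $\sqrt\mu$. We take the SW geometry to be the ALE fibration over $z\in\mathbb C^*$, twisted by an outer automorphism when $G$ is not simply-laced [11, 12, 13]:
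$$X_u=\{F(x,y,z;u)+w^2=0\}/\mathbb Z_\kappa .\tag{1.2}$$
Here $F$ is weighted homogeneous of weight $h$, and $u_i,z,\mu$ have weights $d_i,h^\vee,2h^\vee$. The group $\mathbb Z_\kappa$ rotates $z$, so it acts freely. There are three cases.

**Case I: simply-laced groups.** Here $\kappa=1$ and
$$F=W(x,y;u)+z+\mu/z ,\tag{1.3}$$
where $W$ is the miniversal deformation of the curve singularity of type $G$.

**Case II: $SO(2r+1)$ and $Sp(2r)$ with $r\geq2$, and $F_4$.** Here $\mathbb Z_2$ flips the signs of $y,z,w$, and
$$F=W(x,Y;u)+(z+\mu/z)\,y,\qquad Y=y^2 .\tag{1.4}$$
With $P(\xi)=\xi^r+u_1\xi^{r-1}+\dots+u_r$, the functions $W$ are:

| $G$ | $W$ | weights of $x,y$ | ALE fibre |
|---|---|---|---|
| $SO(2r+1)$ | $x^2+P(Y)$ | $r,\ 1$ | $A_{2r-1}$ |
| $Sp(2r)$ | $xY+P(x)$ | $2,\ r-1$ | $D_{r+1}$ |
| $F_4$ | $x^3+Y^2+u_1xY+u_2Y+u_3x+u_4$ | $4,\ 3$ | $E_6$ |

**Case III: $G_2$.** Here $\mathbb Z_3$ acts by $(x,y,z)\to(\omega x,\omega^{-1}y,\omega^{-1}z)$ with $\omega^3=1$, and
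$$F=x^3+y^3+u_1xy+u_2+zx+\mu y/z .\tag{1.5}$$

### 1.2 Geometry review: simple singularities and AD theories

The Milnor algebra of a germ $f$ is ${\cal O}/(\partial f)$, and its Tjurina algebra is ${\cal O}/(f,\partial f)$. We will use four standard facts [14, 15, 16].

**(F1)** A simple singularity of type $\Gamma$ and rank $n$ is weighted homogeneous in suitable coordinates. Hence its two algebras coincide, and they have dimension $n$. The parameters $v_1,\dots,v_n$ of its miniversal deformation have the Casimir degrees of $\Gamma$ as weights. Only the constant term $v_n$ has the top weight $h_\Gamma$.

The fibres of this deformation have exactly the types obtained by deleting nodes from $\Gamma$, and a type of rank $k$ occurs along a submanifold of codimension $k$. The discriminant is the determinant of multiplication by the deformed function on its Jacobian ring. It is reduced, has weight $nh_\Gamma$, and is monic of degree $n$ in $v_n$.

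**(F2)** Suppose the parameter derivatives of a family span the direct sum of the Tjurina algebras of one fibre. Then, near those singular points, the family is the pull-back by a submersion of the product of their miniversal deformations. The same holds for families of functions, with Milnor algebras in place of Tjurina algebras.

**(F3)** If $m$ weighted homogeneous polynomials in $m$ variables vanish together only at the origin, they form a regular sequence and define a finite map. Its degree is the product of their weights divided by the product of the weights of the variables.

**(F4)** The Lyashko-Looijenga map sends $v$ to the unordered critical values of the deformed function. It is finite, of degree $n!\,h_\Gamma^n/|{\cal W}_\Gamma|$, where ${\cal W}_\Gamma$ is the Weyl group.

Our only physical inputs are (1.2) and the usual dictionary [4, 17]. An $A_1$ singularity gives one massless hypermultiplet. Any other simple singularity gives the $(A_1,\Gamma)$ AD theory, in which a parameter of weight $d$ has scaling dimension $2d/(h_\Gamma+2)$. Different singular points are mutually local. Everything we prove is a statement about the geometry (1.2).

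### 1.3 Plan of the paper

In section 2 we construct $M(u)$, prove Result 1, and relate it to the discriminant and double discriminant. In section 3 we prove Results 2 and 3. Section 4 lists the maximal vacua of $Sp(2r)$ and $SO(2r+1)$, and section 5 those of the remaining groups. We conclude in section 6. The computations for $G_2$ are in appendix A.

## 2 A matrix that captures all singularities of the SW geometry

### 2.1 Construction of the matrix

Let ${\cal T}$ be the ring of $\mathbb Z_\kappa$-invariant functions of $x,y,z$ modulo $F$ and its derivatives. At fixed $u$ it is the direct sum of the Tjurina algebras of $X_u$. We first state its structure:
$${\cal T}\cong{\cal A}/(T).\tag{2.1}$$
Here ${\cal A}$ is a graded ring which is free of rank $r$ over $\mathbb C[u,\mu]$. It has a basis $e_i$ of weights $h-d_i$ that represent $\partial F/\partial u_i$. The element $T\in{\cal A}$ has weight $2h$. The isomorphism holds in families, with $\mu$ invertible. We write ${\cal A}_u$ for the ring at fixed $u$. Related rings appear in the study of the WDVV equations [18].

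**Case I.** Set
$${\cal A}=\mathbb C[u,\mu][x,y]/(W_x,W_y),\qquad S=W^2/4,\qquad T=S-\mu .\tag{2.2}$$
The equation $F_z=0$ gives $z^2=\mu$, and then $F=0$ gives $z=-W/2$. Eliminating $z$ leaves (2.1).

Near $z=\pm\sqrt\mu$ the function $z+\mu/z$ is $\pm2\sqrt\mu$ plus a square. The singularities of $X_u$ are therefore those of the curves $W=\mp2\sqrt\mu$, which are simple by (F1).

**Case II.** Set
$${\cal A}=\mathbb C[u,\mu][x,Y]/(W_x,\;W-2YW_Y),\qquad S=YW_Y^2,\qquad T=Y(S-\mu).\tag{2.3}$$
At $u=0$ the relations generate $(x,Y^r)$, $(Y+rx^{r-1},x^r)$ and $(x^2,Y^2)$ for the three families. In each case the monomials $e_i=\partial W/\partial u_i$ form a basis of the quotient. By (F3), the relations together with $u$ and $\mu$ form a regular sequence, so ${\cal A}$ is free with this basis. The table in subsection 1.1 shows that $S$ has weight $2h^\vee$ and $T$ has weight $2h$.

To prove (2.1), use the coordinates $\tau=z^2$ and $\eta=y/z$ on the quotient. Then $Y=\tau\eta^2$, $F=W+(\tau+\mu)\eta$, and
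$$F_x=W_x,\qquad F_\tau=\eta\,(1+\eta W_Y),\qquad F_\eta=2\tau\eta W_Y+\tau+\mu .$$
The two factors of $F_\tau$ generate the unit ideal, so ${\cal T}$ splits into two pieces.

- If $\eta=0$, then $\tau=-\mu$ and $Y=W=W_x=0$. This piece is ${\cal A}/(Y)$.
- If $\eta W_Y=-1$, then $\tau=\mu$, $YW_Y^2=\mu$ and $F=W-2YW_Y$. This piece is ${\cal A}/(S-\mu)$, with $\eta$ recovered as $-1/W_Y$.

Since $Y$ and $S-\mu$ also generate the unit ideal, (2.1) follows.

We denote the types of the two pieces by $\Gamma_0$ and $\Gamma_+$, and their ranks by $n_0$ and $n_+$. In the first piece, a root of $W(x,0)$ of multiplicity $i$ gives an $A_{i-1}$ singularity. In the second piece $y\neq0$, and $F/y$ is $V+2\sqrt\mu$ plus a square, where
$$V=W/y .$$
These singularities are those of the curve $W+2\sqrt\mu\,y=0$, a member of the $A_{2r-1}$, $D_{r+1}$ or $E_6$ family. They are therefore simple. For later use, note that wherever $Y\ne0$ the local factor of ${\cal A}_u$ is the Milnor algebra of $V$, and $S=V^2/4$ in it.

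**Case III.** Appendix A establishes (2.1) with $e_1=Y$, $e_2=1$ and
$${\cal A}=\mathbb C[u,\mu][Y]\big/\big(9Y^2-\tfrac12u_1^2Y+\tfrac32u_1u_2-\mu\big),\qquad T=16Y^3-(u_2-u_1Y)^2 .\tag{2.4}$$
It also shows that the singularities are of type $A_1$ or $A_2$.

### 2.2 Massless dyons and the corank

Define $M(u)$ to be the matrix of multiplication by $T$ in the basis $e_i$. By (2.1) and (F1),
$$\operatorname{corank}M(u)=\dim{\cal T}_u=n(u).$$
The $e_i$ span ${\cal A}_u$, so the derivatives $\partial F/\partial u_i$ span its quotient ${\cal T}_u$. By (F2), the family $X_u$ is locally the pull-back by a submersion of the product of the miniversal deformations of its singularities. No further singular points can come in from infinity, because ${\cal T}$ is finite over the Coulomb branch. This proves Result 1.

It follows that each type $\Gamma$ occurs along a smooth locus of codimension $\operatorname{rank}\Gamma$. The locus with at least $k$ massless dyons is cut out by the minors of $M$ of size $r-k+1$. If non-empty, it has pure codimension $k$.

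### 2.3 Order of vanishing of the discriminant and the double discriminant

The discriminant of the theory is $\Delta=\det M$. The ideals generated by the minors of $M$ are the Fitting ideals of the module ${\cal T}$, so they may be computed from any presentation of it. Suppose $X_{u_0}$ has $k$ singular points, of ranks $n_1,\dots,n_k$. By Result 1, near $u_0$ the polynomial $\Delta$ is a unit times the product of their $k$ discriminants.

By the weights in (F1), the lowest Taylor term of a rank $m$ discriminant is $v_m^m$. Therefore
$$\Delta(u_0+\delta u)=\prod_{j=1}^k\ell_j(\delta u)^{n_j}+\text{higher orders},\tag{2.5}$$
with independent linear forms $\ell_j$.

Thus $\Delta$ vanishes to order exactly $n(u_0)$. The test $\Delta=d\Delta=0$ of [6] is the statement $n\geq2$. Moreover, $u_0$ lies on an AD locus exactly when the leading term of (2.5) has a repeated factor, and the exponents give the rank of each singularity.

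We can also extend the double discriminant rule. Suppose all $k$ singularities are of type $A$, and let $n=\sum n_j$. Restrict $\Delta$ to a generic plane through $u_0$, with generic linear coordinates $(a,b)$. Then $n$ roots $a_i(b)$ tend to zero with $b$, and they contribute
$$\prod_{i<j}(a_i-a_j)^2\sim b^{\,n^2-k}\tag{2.6}$$
to the double discriminant.

To see this, consider one factor $A_m$ with $m\ge2$, for which $v_j$ has weight $j+1$. Along $v_m=0$ the other $v_j$ are of order $b$. Assign order $(m+1)/m$ to $v_m$. A monomial of weight $m(m+1)$ then has order at least $m+1$, with equality only for $v_m^m$ and $v_{m-1}^{m+1}$. Both monomials occur in the discriminant, as one sees from the trinomial $\xi^{m+1}+v_{m-1}\xi+v_m$.

Hence the $m$ roots differ from each other at order $b^{(m+1)/m}$, which contributes $m^2-1$ to the exponent. Roots from two different factors differ at order $b$, which contributes $2n_in_j$. The sum is $n^2-k$.

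For $n=2$ the exponent is 3 for a non-local pair and 2 for a local pair. This is the rule of [6], now established on generic slices for all groups and ranks. The corresponding factorization for a general polynomial in one variable is known [19]. Genericity is needed in (2.6), as the $SU(3)$ example of [6] shows, but it is not needed in (2.5).

## 3 Counting the maximal vacua

Expand $T=\sum_i t_i(u,\mu)\,e_i$. A vacuum is maximal if and only if $T=0$ in ${\cal A}_u$, that is,
$$t_1=\dots=t_r=0,\qquad \text{weight of }t_i=h+d_i .\tag{3.1}$$
These are $r$ equations in $r$ unknowns of weights $d_i$. To count their solutions we must show that none escapes to infinity and that each is simple.

### 3.1 The classical limit

We claim that in Cases I and II,
$$W\text{ nilpotent in }{\cal A}_u\quad\Longrightarrow\quad u=0 .\tag{3.2}$$
Suppose $W$ is nilpotent, so that it vanishes at every point of $\operatorname{Spec}{\cal A}_u$. We first show that it is zero in every local factor.

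In Case I each local factor is the Milnor algebra of a simple singular point of the curve $W=0$. So $W$ is zero in it by (F1). In Case II the same argument applies to $V$ at the points with $Y\neq0$.

Consider a point with $Y=0$. The three functions $W$ are the miniversal deformations of Arnold's simple boundary singularities $B_r$, $C_r$ and $F_4$, with boundary $Y=0$. By his classification [20], a change of coordinates preserving the boundary brings the germ of $W$ to one of
$$Y+x^k,\qquad Y^k+x^2,\qquad xY+x^k,\qquad Y^2+x^3 .$$
Each is weighted homogeneous, and the weight of $Y$ is at most that of $W$. In the original coordinates the Euler identity then reads $W=\alpha W_x+\beta YW_Y$, where $0<\beta\le1$ at the point. In ${\cal A}_u$ this becomes $(1-\beta/2)W=0$, so again $W$ is zero in the local factor.

Thus $W=0$ in ${\cal A}_u$. Now apply the Euler identity to $W$ as a function of the coordinates and the moduli together. It shows that $\sum_i d_iu_ie_i$ is a multiple of $W$ in ${\cal A}_u$. Since the $e_i$ are a basis, $u=0$. This proves (3.2).

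At $\mu=0$ we have $T=W^2/4$ in both cases. So (3.1) at $\mu=0$ has only the solution $u=0$. Appendix A checks the same statement for $G_2$.

### 3.2 Catalan numbers

We next show that every solution of (3.1) with $\mu\ne0$ is simple. The $t_i$ are entries of $M$, because $1$ is one of the $e_i$. All other entries lie in the ideal that the $t_i$ generate. Hence $(t_1,\dots,t_r)$ is the ideal of all entries of $M$, which is a Fitting ideal of ${\cal T}$.

At a maximal vacuum, the submersion of Result 1 maps between spaces of dimension $r$. The miniversal parameters $v$ are therefore local coordinates. In these coordinates ${\cal T}$ has a block diagonal $r\times r$ presentation, each block being multiplication by a deformed simple singularity on its Jacobian ring. All entries vanish at $v=0$. By the Euler identity, they include a non-zero constant multiple of every coordinate $v$. So the $t_i$ generate the maximal ideal, and the solution is simple.

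By subsection 3.1 and (F3), the sequence $t_1,\dots,t_r,\mu$ is regular. The ring $\mathbb C[u,\mu]/(t_1,\dots,t_r)$ is therefore free over $\mathbb C[\mu]$, with a homogeneous basis whose weights are counted by
$$\mathrm{Cat}(G;q)=\prod_{i=1}^r\frac{1-q^{h+d_i}}{1-q^{d_i}} .\tag{3.3}$$
At fixed $\mu\neq0$ this ring is the ring of functions on the set of maximal vacua, since all solutions are simple. Its dimension is the value of the polynomial (3.3) at $q=1$. This proves Result 2.

The argument also gives the action of the discrete R-symmetry $u_i\to\zeta^{d_i}u_i$, where $\zeta^{2h^\vee}=1$. The trace of $\zeta$ on functions on a finite set is its number of fixed points. Hence
$$\#\{\text{maximal vacua fixed by }\zeta\}=\mathrm{Cat}(G;\zeta).\tag{3.4}$$
For simply-laced groups, (3.4) has the form of the cyclic sieving theorem of [21]. The idea of obtaining such statements by deforming a regular sequence appears in [22].

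### 3.3 Every singular locus ends on a maximal vacuum

In Cases I and II let $\chi_u(\sigma)=\det(\sigma-S)$ be the characteristic polynomial of $S$ on ${\cal A}_u$. In Case I we put $n_0=0$ and $n_+=n$. This polynomial has three properties.

1. The root $\sigma=\mu$ has multiplicity exactly $n_+$. Indeed, by (F1), $S-\mu$ is zero in every local factor at whose point it vanishes.
2. The root $\sigma=0$ has multiplicity at least $n_0$, because $Y$ divides $S$ in Case II.
3. The map $u\mapsto\chi_u$ is finite. Indeed, $\chi_u=\sigma^r$ makes $S$ nilpotent. Since $W^2=4S$ or $W^2=4YS$, (3.2) then gives $u=0$, and (F3) applies.

Let $Z$ be an irreducible component of the locus $n\geq k$, so that $\dim Z=r-k$. Let $n_0$ and $n_+$ take their generic values on $Z$, which add up to $k$. On $Z$ we have
$$\chi_u=\sigma^{n_0}(\sigma-\mu)^{n_+}g_u(\sigma),$$
with $g_u$ monic of degree $r-k$. The map $u\mapsto g_u$ is finite, from $Z$ to an affine space of the same dimension. It is therefore onto.

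Choose $u_*\in Z$ with $g_{u_*}=(\sigma-\mu)^{r-k}$. Then $n_+(u_*)=r-n_0$, while $n_0(u_*)\geq n_0$ by semicontinuity. So $u_*$ is a maximal vacuum. Appendix A checks directly that the same conclusion holds for $G_2$.

Any vacuum with $n=k$ lies on such a component $Z$. By Result 1 the type is constant on the connected dense subset of $Z$ where $n=k$. That type therefore occurs arbitrarily close to $u_*$. By Result 1 and (F1), the types near $u_*$ are exactly those obtained from $\Gamma(u_*)$ by deleting nodes. This proves Result 3.

## 4 Maximal vacua of pure $Sp(2r)$ and $SO(2r+1)$ theories

We use Riemann's existence theorem in the following form [16]. Take a rational function with only two finite critical values. The preimage of the segment joining them is a connected bicoloured plane graph, whose valences are the multiplicities of the preimages of the two values. It has one face with $2j$ sides for each pole of order $j$. Every such graph arises, and it determines the function up to a Möbius transformation of the variable. The use of these graphs for SW curves follows [8].

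### 4.1 $Sp(2r)$

Eliminating $Y=-P'(x)$ from (2.3) gives ${\cal A}_u=\mathbb C[x]/\big((xP)'\big)$ and $S=xP$. So $\Gamma_0$ comes from the multiple roots of $P$, and $\Gamma_+$ from those of $xP-\mu$. These two polynomials are the factors $f_C$ and $f_Q$ of the hyperelliptic curve in [6], and $\Delta$ is proportional to the product of their discriminants.

Let $P$ have $k$ distinct roots, $m_i$ of them with multiplicity $i$. Let $xP-\mu$ have $l$ distinct roots, $m'_i$ of them with multiplicity $i$. Each root of multiplicity $i$ contributes $A_{i-1}$, so the vacuum is maximal exactly when $k+l=r+1$. The number of maximal vacua with these multiplicities is
$$N_{Sp}=(r+1)\,\frac{k!\,(l-1)!}{\prod_i m_i!\,m'_i!}.\tag{4.1}$$

To derive this, note that at a maximal vacuum the multiple roots use up all $r$ zeros of $(xP)'$. So $xP$ has critical values only at $0$ and $\mu$, and $x=0$ is a simple root of it. Its graph is a tree with $r+1$ edges, in which $x=0$ marks a black leaf.

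Monic polynomials with these critical values, taken up to translation, correspond to such trees with a distinguished edge. Suppose a tree has $N$ edges, $K$ black vertices and $L$ white vertices, of which $b_i$ and $c_i$ respectively have valence $i$. The number of these edge-rooted trees is [23]
$$N\,\frac{(K-1)!\,(L-1)!}{\prod_i b_i!\,c_i!}.$$
Here $N=r+1$, $K=k+1$, $L=l$, $b_i=m_i+\delta_{i1}$ and $c_i=m_i'$. There are $m_1+1$ choices of the leaf to be placed at the origin, and multiplying by this number gives (4.1).

For $r=2$ we recover the three cusps and three nodes found in [6]. For $Sp(6)$, the types $(\Gamma_+;\Gamma_0)=(A_3;\varnothing)$, $(A_2;A_1)$, $(2A_1;A_1)$ and $(A_1;A_2)$ occur $4$, $8$, $4$ and $4$ times. The total is $20=\binom63$.

### 4.2 $SO(2r+1)$

Now $\Gamma_0=A_1$ if $u_r=0$, and $\Gamma_0$ is empty otherwise. The type $\Gamma_+$ comes from the non-zero multiple roots of $P(y^2)+2\sqrt\mu\,y$, one of the two factors of the curve in [6]. Let $m_i$ count its non-zero roots of multiplicity $i$. The maximal vacua have $\sum_i m_i=r$, and they form two families:
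$$u_r\neq0:\qquad \sum_i i\,m_i=2r,\qquad N_{SO}=(2r-1)\,\frac{m_1\,(r-2)!}{\prod_i m_i!},\tag{4.2}$$
$$u_r=0:\qquad \sum_i i\,m_i=2r-1,\qquad N_{SO}=(2r-1)\,\frac{(r-1)!}{\prod_i m_i!}.\tag{4.3}$$

To derive these, consider the odd function $V=P(y^2)/y$. It has $2r$ finite critical points if $u_r\ne0$, and $2r-2$ if $u_r=0$. In both cases the vacuum is maximal exactly when all their values are $\pm2\sqrt\mu$. The graph of $V$ is then symmetric under the half-turn $y\to-y$, which exchanges the colours.

If $u_r\neq0$, the simple pole at $y=0$ lies in a two-sided face. The graph then consists of two copies of a rooted plane tree with $r$ vertices, whose roots are joined by a double edge. If $u_r=0$, the roots are joined by a single edge. Because the half-turn exchanges the colours, $m_i$ is the number of vertices of valence $i$ in one copy.

Conversely, each rooted plane tree gives such a graph, and hence an odd function $V$ up to rescaling of $y$. There are $2r-1$ rescalings that make $V$ monic. They give distinct functions, since the graph has no non-trivial symmetry preserving the colours.

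It remains to count the trees. The number of plane forests with $j$ components and $p$ vertices, of which $c_d$ have $d$ children, is $j\,(p-1)!/\prod_d c_d!$ [24, Theorem 5.3.10].

For $u_r=0$, every vertex of valence $i$ has $i-1$ children. Taking $j=1$ and $p=r$ gives (4.3).

For $u_r\neq0$, a root of valence $i$ has $i-2$ children. Removing it leaves a forest with $j=i-2$ and $p=r-1$, and there are $(i-2)\,m_i\,(r-2)!/\prod_s m_s!$ such forests. Since $\sum_i(i-2)m_i=0$, we have $\sum_{i\geq2}(i-2)m_i=m_1$. Summing over $i\geq2$ gives (4.2).

Every sum of type $A$ diagrams of total rank $r$ appears in (4.2) or (4.3). By Result 3, the types occurring for $SO(2r+1)$ are therefore exactly the sums of type $A$ diagrams of total rank at most $r$.

### 4.3 The two extreme types

For $\Gamma=A_r$, the formulas give $2r-1$ vacua for $SO(2r+1)$ and $r+1$ for $Sp(2r)$. These are the candidates of [6, 7]. Result 1 shows that all $r$ deformations of the $A_r$ singularity are realized at each of them. They therefore carry the full $(A_1,A_r)$ theory, with the dimensions $2j/(r+3)$, $j=2,\dots,r+1$, expected in [3].

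For $\Gamma=rA_1$ the formulas again give $2r-1$ and $r+1$. These numbers equal $h^\vee$, the number of vacua of the ${\cal N}=1$ theory, as they should. The other $\binom{2r}{r}-h^\vee$ maximal vacua all contain an AD theory.

## 5 Maximal vacua for the remaining gauge groups

### 5.1 $F_4$

The 105 maximal vacua are distributed as follows.

| $\Gamma_+$ | $D_4$ | $A_4$ | $A_3+A_1$ | $A_3$ | $A_2+A_1$ | $3A_1$ | $A_2$ | $2A_1$ |
|---|---|---|---|---|---|---|---|---|
| $\Gamma_0$ | $\varnothing$ | $\varnothing$ | $\varnothing$ | $A_1$ | $A_1$ | $A_1$ | $A_2$ | $A_2$ |
| number | 3 | 9 | 9 | 27 | 27 | 9 | 12 | 9 |

We derive the table from the R-symmetry and three sum rules.

The R-symmetry acts through $\mathbb Z_9$, with charges $(1,3,4,6)$ on the $u_i$. A vacuum with a non-trivial stabilizer has $u_1=u_3=0$. There $\Gamma_+$ comes from the curve $x^3+Q(y)=0$, with
$$Q=y^4+u_2y^2+2\sqrt\mu\,y+u_4 .$$
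A double root of $Q$ gives $A_2$ and a triple root gives $D_4$. The polynomial $Q$ cannot be a perfect square, since it has a linear term but no cubic term. Also $\Gamma_0=A_2$ if $u_4=0$, and it is empty otherwise. The maximal vacua on this plane are thus
$$(D_4;\varnothing):\quad u_2=-6a^2,\quad u_4=-3a^4,\quad 4a^3=\sqrt\mu ,$$
$$(A_2;A_2):\quad u_4=0,\quad u_2^3=-27\mu .$$
There are three of each, in agreement with (3.4). The other 99 maximal vacua form eleven orbits of size nine.

In general $\Gamma_0$ comes from $p(x)=x^3+u_3x+u_4$, so $n_0$ is 0, 1 or 2. We parametrize the locus $n_0\geq k$ by a space ${\cal M}_k$:

- ${\cal M}_0$ is the whole Coulomb branch, with weights $(2,6,8,12)$.
- ${\cal M}_1$ has $p=(x-c)^2(x+2c)$, with coordinates $(u_1,u_2,c)$ of weights $(2,6,4)$.
- ${\cal M}_2$ has $p=x^3$, with coordinates $(u_1,u_2)$ of weights $(2,6)$.

On ${\cal M}_k$ the polynomial $\chi_u/\sigma^k$ is monic of degree $4-k$, and its coefficients have weights $18,36,\dots$. By subsection 3.3 and (F3), they define finite maps of degrees
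$$\frac{18^4\,4!}{2\cdot6\cdot8\cdot12}=2187,\qquad \frac{18^3\,3!}{2\cdot6\cdot4}=729,\qquad \frac{18^2\,2!}{2\cdot6}=54 .\tag{5.1}$$
Computing such degrees in order to enumerate is a method due to Arnold; see [10, 16].

The fibre over $(\sigma-\mu)^{4-k}$ consists of the maximal vacua with $n_0=k$. For $k=1$ these have $c\neq0$, where the parametrization is an embedding. Near such a vacuum, ${\cal M}_k$ is the locus on which $\Gamma_0$ stays undeformed. By Result 1 its tangent space maps isomorphically onto the Milnor algebras of $\Gamma_+$. So, by (F2), $V$ is a miniversal family of functions there.

The roots of $\chi_u/\sigma^k$ are the critical values of $V^2/4$, and squaring is locally invertible at $V=-2\sqrt\mu$. By (F4), the vacuum therefore has multiplicity
$$\nu=(4-k)!\,\prod_j \frac{h_j^{n_j}}{|{\cal W}_j|}$$
in the fibre, where $j$ runs over the components of $\Gamma_+$. The possible values are:

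| $k$ | multiplicities $\nu$ |
|---|---|
| 0 | $D_4$: 162, $A_4$: 125, $A_3+A_1$: 64, $2A_2$: 54, $A_2+2A_1$: 36, $4A_1$: 24 |
| 1 | $A_3$: 16, $A_2+A_1$: 9, $3A_1$: 6 |
| 2 | $A_2$: 3, $2A_1$: 2 |

Subtract the six symmetric vacua from (5.1) and divide by nine. The values of $\nu$ on the free orbits must then add up to $189$, $81$ and $5$ for $k=0,1,2$.

For $k=0$, parity forces exactly one orbit with $\nu=125$. The remainder 64 is not divisible by 6, so it is a single orbit with $\nu=64$. For $k=2$ the only possibility is $5=3+2$.

This leaves seven orbits for $k=1$. If $\alpha,\beta,\gamma$ count those of the three types, then
$$\alpha+\beta+\gamma=7,\qquad 16\alpha+9\beta+6\gamma=81 .$$
The only solution in non-negative integers is $(3,3,1)$. This completes the table.

As a check, nine vacua have type $4A_1$. This equals $h^\vee$, although we did not impose it. All six ADE types of rank 4 appear, so by Result 3 the $F_4$ theory realizes every ADE type of rank at most 4. It is the only non-simply-laced theory with a singularity that is not of type $A$.

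### 5.2 $G_2$ and the simply-laced groups

For $G_2$, appendix A gives four vacua of type $A_2$ and four of type $2A_1$, in agreement with [5].

For simply-laced $G$, the maximal vacua are the points at which all critical values of $W$ equal $\pm2\sqrt\mu$. They make up $r+1$ fibres of the Lyashko-Looijenga map. By Bessis' trivialization theorem [9, 10], they correspond to the factorizations $c=w_+w_-$ of a Coxeter element in which the reflection lengths add up to $r$. The type of the vacuum is the sum of the parabolic types of $w_+$ and $w_-$.

These factorizations are the noncrossing partitions, and their numbers by type are known; see [25] and references therein. Together with Result 3, this lists the singular loci for the ADE groups. The derivation of (1.1) in section 3 does not use this correspondence.

## 6 Conclusion and open questions

We have shown that one matrix locates all singular loci of a pure ${\cal N}=2$ theory, and that its determinant distinguishes the AD loci through (2.5). The vanishing of the matrix amounts to $r$ equations of weights $h+d_i$, whose solutions are all simple. The number of maximal vacua therefore depends only on the Weyl group. For example, $SO(2r+1)$ and $Sp(2r)$ have the same number, although their R-symmetries and their distributions of AD theories differ for $r\geq3$.

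**Open questions**

- For non-simply-laced groups we have no natural bijection between maximal vacua and noncrossing partitions. By (3.4), such a bijection would give the latter an action of $\mathbb Z_{2h^\vee}$.
- Our results fix the local lattice of vanishing cycles at each vacuum, but not the charges in a global basis. In particular, we have not addressed the conjecture of [6] on the $Sp(2r)$ dyon charges, or the associated wall-crossing.
- With matter the singularities need not be simple, and the argument of subsection 3.1 no longer applies. It would be interesting to find what replaces (1.1).

## A The $G_2$ geometry

For (1.5), the equation $zF_z=0$ gives $y=z^2x/\mu$. Then $F_x=0$ reads $z=-x(3x+u_1z^2/\mu)$, so $x$ is invertible. The identity
$$xF_x-yF_y-zF_z=3(x^3-y^3)$$
now gives $z^6=\mu^3$. Each $\mathbb Z_3$ orbit thus contains exactly one point with $z^2=\mu$, and there $y=x$. The remaining equations are $p_\pm=p_\pm'=0$, where
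$$p_\pm(x)=2x^3+u_1x^2\pm2\sqrt\mu\,x+u_2 .$$
A double root gives $A_1$ and a triple root gives $A_2$. After rescaling the variables, the discriminants of $p_\pm$ agree with those obtained in [5].

The equation $p'_\pm=0$ says that $z=-(3x^2+u_1x)$. Eliminating $z$ and writing $Y=x^2$ leaves
$$4xY=u_2-u_1Y,\qquad 9Y^2+6u_1xY+u_1^2Y=\mu .$$
Substituting the first relation into the second gives the relation defining ${\cal A}$ in (2.4). The first relation also gives $x=(u_2-u_1Y)/4Y$, and then $x^2=Y$ becomes $T=0$.

Conversely, $Y$ is invertible in ${\cal A}/(T)$, since $Y=0$ would force $u_2=0$ and then $\mu=0$. So these steps can be reversed. Finally $\partial F/\partial u_1=xy=Y$ and $\partial F/\partial u_2=1$, which proves (2.1).

Reducing $T$ in ${\cal A}$ gives $T=t_1Y+t_2$, with
$$t_1=\frac{16\mu}{9}-\frac{u_1^4}{162}-\frac{2u_1u_2}{3},\qquad t_2=\frac{u_1^3u_2}{54}-\frac{u_1^2\mu}{81}-u_2^2 .$$
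At $\mu=0$, the equation $t_1=0$ requires $u_1=0$ or $u_2=-u_1^3/108$. The equation $t_2=0$ requires $u_2=0$ or $u_2=u_1^3/54$. Only $u=0$ satisfies both, as needed in subsection 3.1.

For $\mu\neq0$ the eight solutions are
$$A_2:\quad u_1^4=144\mu,\ \ u_2=\frac{u_1^3}{108},\qquad\qquad 2A_1:\quad u_1^4=192\mu,\ \ u_2=\frac{u_1^3}{216}.$$
The first four are the points where $p_+$ or $p_-$ has a triple root. At the other four neither has one, so their type is $2A_1$.

The locus where $p_+$ has a multiple root is irreducible, being parametrized by that root $x\in\mathbb C^*$, and it contains $A_2$ points. The same holds for $p_-$. Hence every component of the discriminant contains a maximal vacuum, as needed in subsection 3.3.

## References

[1] N. Seiberg and E. Witten, Nucl. Phys. B426 (1994) 19, hep-th/9407087.

[2] P. C. Argyres and M. R. Douglas, Nucl. Phys. B448 (1995) 93, hep-th/9505062.

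[3] T. Eguchi, K. Hori, K. Ito and S.-K. Yang, Nucl. Phys. B471 (1996) 430, hep-th/9603002.

[4] T. Eguchi and K. Hori, *N=2 superconformal field theories in 4 dimensions and A-D-E classification*, hep-th/9607125.

[5] K. Landsteiner, J. M. Pierre and S. B. Giddings, Phys. Rev. D55 (1997) 2367, hep-th/9609059.

[6] J. Seo and K. Dasgupta, *Argyres-Douglas loci, singularity structures and wall-crossings in pure N=2 gauge theories with classical gauge groups*, arXiv:1203.6357. See also the review by J. Seo, arXiv:1307.2691.

[7] K. Dasgupta, J. Seo and A. Wissanji, JHEP 02 (2012) 146, arXiv:1107.3566.

[8] S. K. Ashok, F. Cachazo and E. Dell'Aquila, *Children's drawings from Seiberg-Witten curves*, hep-th/0611082.

[9] D. Bessis, *Finite complex reflection arrangements are $K(\pi,1)$*, Ann. of Math. 181 (2015) 809.

[10] T. Douvropoulos, *Lyashko-Looijenga morphisms and primitive factorizations of the Coxeter element*, arXiv:1808.10395.

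[11] E. Martinec and N. P. Warner, Nucl. Phys. B459 (1996) 97, hep-th/9509161.

[12] W. Lerche and N. P. Warner, *Exceptional SW geometry from ALE fibrations*, hep-th/9608183.

[13] C. A. Keller, N. Mekareeya, J. Song and Y. Tachikawa, *The ABCDEFG of instantons and W-algebras*, arXiv:1111.5624.

[14] E. Looijenga, *Isolated Singular Points on Complete Intersections*, Cambridge University Press (1984); Invent. Math. 23 (1974) 105.

[15] P. Slodowy, *Simple Singularities and Simple Algebraic Groups*, Lecture Notes in Mathematics 815, Springer (1980).

[16] S. K. Lando and A. K. Zvonkin, *Graphs on Surfaces and Their Applications*, Springer (2004).

[17] A. D. Shapere and C. Vafa, *BPS structure of Argyres-Douglas superconformal theories*, hep-th/9910182.

[18] K. Ito and S.-K. Yang, *The WDVV equations in N=2 supersymmetric Yang-Mills theory*, hep-th/9803126; L. K. Hoevenaars, P. H. M. Kersten and R. Martini, *Generalized WDVV equations for $F_4$ pure N=2 super-Yang-Mills theory*, hep-th/0012133.

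[19] V. P. Kostov, *A property of discriminants*, arXiv:1701.02912.

[20] V. I. Arnold, *Critical points of functions on a manifold with boundary, the simple Lie groups $B_k$, $C_k$, $F_4$ and singularities of evolutes*, Russian Math. Surveys 33:5 (1978) 99.

[21] D. Armstrong, C. Stump and H. Thomas, *A uniform bijection between nonnesting and noncrossing partitions*, Trans. Amer. Math. Soc. 365 (2013) 4121.

[22] D. Armstrong, V. Reiner and B. Rhoades, *Parking spaces*, arXiv:1204.1760.

[23] I. P. Goulden and D. M. Jackson, European J. Combin. 13 (1992) 357.

[24] R. P. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press (1999).

[25] C. Krattenthaler and T. W. Müller, *Decomposition numbers for finite Coxeter groups and generalised non-crossing partitions*, Trans. Amer. Math. Soc. 362 (2010) 2723.
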